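\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\SI}{S_{\mathrm{I}}}
\newcommand{\SII}{S_{\mathrm{II}}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\title{A power saving in the distribution of $k$-free numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Square-free, zero density, exponential sums, quasi-Riemann hypothesis}
\subjclass[2020]{Primary: 11N25, 11M26; Secondary: 11L07}

\begin{abstract}
Let $R_k(x)$ be the number of $k$-free integers up to $x$ minus $x/\zeta(k)$, and let $\Theta$ be the supremum of the real parts of the zeros of $\zeta(s)$.
Earlier bounds for $R_k(x)$ with an exponent below $1/k$ assume the Riemann hypothesis.
Without any hypothesis, we prove that $R_k(x)=O(x^{\Theta/k+\epsilon}+x^{\vartheta_k+\epsilon})$, with explicit exponents $\vartheta_k<1/(k+1)$.
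The first term has the size of the contribution of a single zero.
With the recent theorem that $\Theta\leq7/8$, this gives $R_k(x)=O(x^{7/(8k)+\epsilon})$ for $2\leq k\leq16$.
In particular, there are $6x/\pi^2+O(x^{7/16+\epsilon})$ square-free integers up to $x$.
For $k\geq17$ we obtain $R_k(x)=O(x^{\vartheta_k+\epsilon})$, where $1/\vartheta_k\geq k+\frac34k^{1/3}$.
\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

Fix an integer $k\geq2$.
A positive integer is \textit{$k$-free} when it is not a multiple of $p^k$ for any prime $p$.
We write $Q_k(x)$ for the number of such integers in $[1,x]$, and study the difference
\[
R_k(x)=Q_k(x)-\frac{x}{\zeta(k)}.
\]
An elementary argument gives $R_k(x)=O(x^{1/k})$, and the conjecture is that $R_k(x)=O(x^{1/(2k)+\epsilon})$ for every $\epsilon>0$.

Walfisz \cite{Walfisz} sharpened the elementary bound in 1963 by a factor of the form $\exp(-c_k(\log x)^{3/5}(\log\log x)^{-1/5})$, which leaves the exponent unchanged.
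Smaller exponents have come from the Riemann hypothesis.
Assuming it, Montgomery and Vaughan \cite{MV} showed in 1981 that
\begin{equation}\label{eqMV}
R_k(x)=O\bigl(x^{1/(k+1)+\epsilon}\bigr).
\end{equation}
Under the same assumption, $1/(k+1)$ has been replaced by $11/35$ for $k=2$ by H.-Q.~Liu \cite{Liu16}, by $17/74$ and $17/94$ for $k=3$ and $4$ by Baker and Powell \cite{BP}, and by $23/154$, $4/31$ and $1/(k+\frac{18}{11})$ for $k=5$, $k=6$ and $k\geq7$ by Liu \cite{Liu14}.
Graham and Pintz \cite{GP} have better conditional values for $7\leq k\leq20$.

As for lower bounds, the estimate $R_k(x)=\Omega(x^{1/(2k)})$ is due to Evelyn and Linfoot \cite{EL}, and Stark \cite{Stark} supplied explicit constants.
Mossinghoff, Oliveira e Silva and Trudgian \cite{MOT} showed for $2\leq k\leq5$ that $R_k(x)/x^{1/(2k)}$ passes both $3$ and $-3$ for arbitrarily large $x$.

Let $\Theta$ denote the supremum of the real parts of the zeros of $\zeta(s)$.
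A preprint released by OpenAI \cite{OAI} in September 2026 proves the quasi-Riemann hypothesis, in the form
\begin{equation}\label{eqQRH}
\Theta\leq\tfrac78.
\end{equation}
Refinements appear in \cite{BLiu,XuSang}.
Some power saving follows quickly, since the argument of Montgomery and Vaughan, run with the half-plane $\Re s>\Theta$, yields the exponent $1/(k+2-2\Theta)\leq1/(k+\frac14)$.
This is wasteful.
A zero $\rho$ contributes a term of size only $x^{\Re\rho/k}$ to $R_k(x)$, so \eqref{eqQRH} ought to give the exponent $1/(k+\frac k7)$.

We show that it does so for all $k\leq16$.
Beyond that point our bound is limited by exponential sums, and the zeros no longer affect it.
Put
\[
\vartheta_k=\begin{cases}
7/(8k+6), & 2\leq k\leq4,\\
11/(12k+12), & 5\leq k\leq11,\\
29/(30k+51), & 12\leq k\leq21,\\
2/(2k+5), & 22\leq k\leq37,\\
1/(k+\frac34k^{1/3}), & k\geq38.
\end{cases}
\]

\begin{thm}\label{thmMain}
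For every $\epsilon>0$ we have
\[
R_k(x)=O\bigl(x^{7/(8k)+\epsilon}\bigr)\quad\text{if $2\leq k\leq16$},
\qquad
R_k(x)=O\bigl(x^{\vartheta_k+\epsilon}\bigr)\quad\text{if $k\geq17$}.
\]
In particular, $Q_2(x)=6x/\pi^2+O(x^{7/16+\epsilon})$.
\end{thm}

Thus \eqref{eqMV} holds unconditionally for $k\geq7$.
For $k\geq12$ our unconditional exponent is smaller than the conditional value $1/(k+\frac{18}{11})$.
Table~\ref{tblExponents} gives some comparisons.

\begin{table}[tb]
\caption{Exponents in upper bounds for $R_k(x)$, to four places.}\label{tblExponents}
\begin{tabular}{|r|c|c|c|c|}\hline
$k$ & Walfisz & \eqref{eqQRH} inserted in \cite{MV} & Theorem~\ref{thmMain} & Conditional \cite{BP,Liu14,Liu16}\\\hline
2 & 0.5000 & 0.4444 & 0.4375 & 0.3143\\
3 & 0.3333 & 0.3077 & 0.2917 & 0.2297\\
4 & 0.2500 & 0.2353 & 0.2188 & 0.1809\\
5 & 0.2000 & 0.1905 & 0.1750 & 0.1494\\
21 & 0.0476 & 0.0471 & 0.0426 & 0.0442\\
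30 & 0.0333 & 0.0331 & 0.0308 & 0.0316\\\hline
\end{tabular}
\end{table}

Theorem~\ref{thmMain} follows from \eqref{eqQRH} and the next result, whose proof uses neither \eqref{eqQRH} nor any hypothesis.

\begin{thm}\label{thmTheta}
For every $k\geq2$ and $\epsilon>0$ we have
\[
R_k(x)=O\bigl(x^{\Theta/k+\epsilon}+x^{\vartheta_k+\epsilon}\bigr).
\]
\end{thm}

A classical argument shows that the exponent $\Theta/k$ cannot be lowered, at least when $k\geq8$.

\begin{thm}\label{thmLower}
Suppose that $\Theta<k/(k+1)$, which by \eqref{eqQRH} is true for all $k\geq8$.
Then $R_k(x)=\Omega_\pm(x^{\Theta/k-\epsilon})$ for every $\epsilon>0$.
Consequently, for each $\sigma\geq k\vartheta_k$, the bound $R_k(x)=O(x^{\sigma/k+\epsilon})$ holds for every $\epsilon>0$ if and only if $\Theta\leq\sigma$.
\end{thm}

For $8\leq k\leq16$, then, lowering the exponent in Theorem~\ref{thmMain} is equivalent to lowering the constant in \eqref{eqQRH}.
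We do not reach the conjectured exponent $1/(2k)$, even on the Riemann hypothesis, and we do not decide whether $R_k(x)/x^{1/(2k)}$ is unbounded.
Nor do we claim new records under the Riemann hypothesis for $k\leq20$.

The proof reduces $R_k(x)$ to sums of $\mu(d)e(hx/d^k)$ with $d$ of size $D$, where $e(y)=e^{2\pi iy}$.
When $x/D^k\leq D^{3/4}$, we pass to a Mellin integral and bound the integrand at each height in terms of the zeros near that height.
Ingham's density theorem shows that few heights are bad, and a high moment of the sum over $h$ removes the cost of the larger frequencies.
At $x/D^k=D^{3/4}$ the result is as strong as this argument would give under the Riemann hypothesis.
For smaller $D$ we use bilinear forms.

The use of zero density for M\"obius sums goes back to Motohashi \cite{Motohashi} and Ramachandra \cite{Ramachandra}.
Our treatment of small $D$ follows the plan of Graham and Pintz \cite{GP}, with later tools from \cite{FI,HB17,RS}.
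To our knowledge, the conditional exponents $7/(8k+6)$ for small $k$, and those of the shape $1/(k+ck^{1/3})$ for large $k$, also originate in \cite{GP}.
Our main contribution is to replace the Riemann hypothesis by the single term $x^{\Theta/k+\epsilon}$.

Section~\ref{secDensity} contains the zero density argument, and Section~\ref{secBilinear} the bilinear estimates.
Theorems~\ref{thmMain} and~\ref{thmTheta} are proved in Section~\ref{secUpper}, and Theorem~\ref{thmLower} in Section~\ref{secLower}.

\section{Zero density and M\"obius sums}\label{secDensity}

Throughout, $x$ is large, $\epsilon>0$ is small, and implied constants may depend on $k$ and $\epsilon$.
The notation $n\sim N$ means $N<n\leq2N$, where $N\geq1/2$.
Fix a smooth function $V\colon[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$.
Set $w(y)=V(y)-V(2y)$, so that $w$ is supported in $[1/2,2]$.

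For $1\leq D\leq x^{1/k}$, $1/2\leq H\leq D$ and complex numbers $\abs{\alpha_h}\leq1$, define
\begin{equation}\label{eqW}
W=\frac1H\sum_{h\sim H}\alpha_h\sum_d\mu(d)\,w\Bigl(\frac dD\Bigr)\,e\Bigl(\frac{hx}{d^k}\Bigr),
\qquad T=\frac{x}{D^k},\qquad X=HT.
\end{equation}
Note that $T\geq1$ and $X\leq x$.

Let $N(\sigma,U)$ count the zeros $\beta+i\gamma$ of $\zeta(s)$ with $\beta\geq\sigma$ and $\abs{\gamma}\leq U$.
Ingham's theorem \cite[Thm.~9.19(B)]{Titchmarsh} states that, uniformly for $1/2\leq\sigma\leq1$ and $U\geq2$,
\begin{equation}\label{eqIngham}
N(\sigma,U)\ll U^{a(\sigma)}\log^5U,\qquad a(\sigma)=\frac{3(1-\sigma)}{2-\sigma}.
\end{equation}
We also need a local form of Littlewood's bound for $1/\zeta(s)$.

\begin{lem}\label{lemLocal}
Let $\abs{\tau}\leq x^2$ and $1/2\leq\sigma\leq1$.
Suppose that $\zeta(s)$ has no zero $\beta+i\gamma$ with $\beta>\sigma$ and $\abs{\gamma-\tau}\leq x^\epsilon$.
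Then
\[
\sum_d\mu(d)w(d/D)d^{-i\tau}\ll D^\sigma x^{2\epsilon}.
\]
\end{lem}

\begin{proof}
We claim that $1/\zeta(s)\ll x^\epsilon$ when $\Re s\geq\sigma+\epsilon$ and $t=\Im s$ satisfies $\abs{t-\tau}\leq x^\epsilon/2$.
This is clear if $\abs{t}\leq10$ or $\Re s\geq2$.
Otherwise, consider circles with center $2+it$.
Inside the circle of radius $2-\sigma$, the function $\log\zeta$ is holomorphic, with real part at most $O(\log\abs{t})$.
By the Borel--Carath\'eodory theorem, it is $O(\log\abs{t})$ on the circle of radius $2-\sigma-\epsilon/2$.
It is $O(1)$ on the circle of radius $1/2$.
By the three circles theorem, it is $O((\log\abs{t})^\lambda)$ on the disc of radius $2-\sigma-\epsilon$, for some $\lambda=\lambda(\epsilon)<1$.
The claim follows.

The Mellin transform $\widetilde w$ is entire and decays rapidly in vertical strips, and our sum equals
\[
\frac1{2\pi i}\int_{\Re z=2}\frac{\widetilde w(z)D^z}{\zeta(z+i\tau)}\,dz.
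\]
Move the segment $\abs{\Im z}\leq x^\epsilon/2$ to $\Re z=\sigma+\epsilon$.
It then contributes $O(D^{\sigma+\epsilon}x^\epsilon)$, and the rest of the contour contributes $O(1)$.
\end{proof}

The next bound does not depend on $H$, although the phase in \eqref{eqW} has size $HT$.

\begin{prop}\label{propDensity}
We have
\begin{equation}\label{eqDensity}
W\ll x^\epsilon\max_{1/2\leq\sigma\leq\Theta}D^\sigma T^{a(\sigma)-1/2}.
\end{equation}
In particular, if $T\leq D^{3/4}$, then
\begin{equation}\label{eqSmallT}
W\ll x^{\Theta/k+\epsilon}+x^{7/(8k+6)+\epsilon}.
\end{equation}
\end{prop}

\begin{proof}
The phase in \eqref{eqW} is $Xy$, where $y=(h/H)(d/D)^{-k}$ lies in $[2^{-k},2^{k+1}]$.
Fix a smooth function $\phi$ of compact support in $(0,\infty)$ that equals $1$ on this interval.
Mellin inversion applied to $\phi(y)e(Xy)$ gives
\[
W=\frac1{2\pi H}\int_{-\infty}^\infty\Phi(t)A(t)B(t)\,dt,
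\]
where
\begin{gather*}
\Phi(t)=\int_{-\infty}^\infty\phi(e^r)\exp\bigl(i(2\pi Xe^r+tr)\bigr)\,dr,\\
A(t)=\sum_{h\sim H}\alpha_h\Bigl(\frac hH\Bigr)^{-it},\qquad
B(t)=\sum_d\mu(d)w\Bigl(\frac dD\Bigr)\Bigl(\frac dD\Bigr)^{ikt}.
\end{gather*}
The second derivative test gives $\Phi(t)\ll X^{-1/2}$ for all $t$.
For $\abs{t}\geq Xx^\epsilon$, repeated integration by parts gives $\Phi(t)\ll_j\abs{t}^{-j}$ for every $j$, so this range contributes $O(1)$ to $W$.

Let $\sigma(t)$ be the largest of $1/2$ and the real parts of the zeros $\beta+i\gamma$ with $\abs{\gamma+kt}\leq x^\epsilon$.
For each $\sigma\leq\Theta$ in the progression $\frac12,\frac12+\epsilon,\frac12+2\epsilon,\ldots$, put
\[
E_\sigma=\{t:\abs{t}\leq Xx^\epsilon,\ \sigma\leq\sigma(t)<\sigma+\epsilon\}.
\]
These $O(1)$ sets cover the remaining range.
Fix one of them and write $a=a(\sigma)$, so that $0\leq a\leq1$.
Lemma~\ref{lemLocal} gives $B(t)\ll D^\sigma x^{3\epsilon}$ on $E_\sigma$.
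Moreover, $E_\sigma$ has measure $O(X^ax^{3\epsilon})$.
This is trivial for $\sigma=1/2$, and otherwise follows from \eqref{eqIngham}, as each zero accounts for an interval of length at most $x^\epsilon$.

We claim that
\begin{equation}\label{eqA}
\int_{E_\sigma}\abs{A(t)}\,dt\ll X^aH^{3/2-a}x^{4\epsilon}.
\end{equation}
If $H\leq x^\epsilon$, the trivial bound for $A(t)$ suffices.
Otherwise let $\ell=\lfloor\log X/\log H\rfloor$.
Then $1\leq\ell\leq1/\epsilon$ and $H^\ell\leq X\leq H^{2\ell}$.
The Dirichlet polynomial $A(t)^\ell$ has length $O(H^\ell)$ and coefficients $O(x^\epsilon)$, so the mean value theorem gives
\[
\int_{\abs{t}\leq Xx^\epsilon}\abs{A(t)}^{2\ell}\,dt\ll XH^\ell x^{3\epsilon}.
\]
By H\"older's inequality, the left side of \eqref{eqA} is
\[
\ll x^{3\epsilon}X^{a(1-1/(2\ell))}(XH^\ell)^{1/(2\ell)}
=x^{3\epsilon}X^aH^{1/2}X^{(1-a)/(2\ell)}\leq x^{3\epsilon}X^aH^{3/2-a},
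\]
as claimed.
The contribution of $E_\sigma$ to $W$ is therefore
\[
\ll x^{7\epsilon}H^{-1}X^{-1/2}D^\sigma X^aH^{3/2-a}=x^{7\epsilon}D^\sigma T^{a-1/2}.
\]
This proves \eqref{eqDensity}, after renaming $\epsilon$.

For fixed $x$ and $\sigma$, the quantity $D^\sigma T^{a(\sigma)-1/2}$ is a constant times a power of $D$.
On the range $1\leq T\leq D^{3/4}$ it is therefore largest at an endpoint.
At $T=1$ it equals $x^{\sigma/k}\leq x^{\Theta/k}$.
At $T=D^{3/4}$ we have $D=x^{4/(4k+3)}$.
The concave function $a(\sigma)$ lies below its tangent $1-\frac43(\sigma-\frac12)$, so
\[
\sigma+\tfrac34\bigl(a(\sigma)-\tfrac12\bigr)\leq\tfrac78.
\]
The value at this endpoint is thus at most $D^{7/8}=x^{7/(8k+6)}$, and \eqref{eqSmallT} follows.
\end{proof}

\section{Bounds on bilinear sums}\label{secBilinear}

We keep the notation of \eqref{eqW}.
Let $MN\asymp D$, let $\mathcal I$ be a subinterval of $(N,2N]$, and let $\abs{a_m},\abs{b_n}\leq1$.
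Define
\begin{align*}
\SI&=\frac1H\sum_{h\sim H}\sum_{m\sim M}\biggl|\sum_{n\in\mathcal I}e\Bigl(\frac{hx}{(mn)^k}\Bigr)\biggr|,\\
\SII&=\frac1H\biggl|\sum_{h\sim H}\sum_{m\sim M}\sum_{n\sim N}\alpha_ha_mb_n\,e\Bigl(\frac{hx}{(mn)^k}\Bigr)\biggr|.
\end{align*}

We first record the published estimates that we use.
For real $\lambda\neq0$, put $F=\abs{\lambda}N^{-k}$.
The theory of exponent pairs \cite[Ch.~3]{GK} gives
\begin{equation}\label{eqPair}
\sum_{n\in\mathcal I}e(\lambda n^{-k})\ll(F/N)^pN^q+N/F
\end{equation}
for $(p,q)=(\frac12,\frac12)$, $(\frac27,\frac47)$, $(\frac16,\frac23)$ and $(\frac1{14},\frac{11}{14})$.
If $F=N^\tau$ with $\tau\geq2$, then a theorem of Heath-Brown \cite[Thm.~4]{HB17} gives
\begin{equation}\label{eqHB}
\sum_{n\in\mathcal I}e(\lambda n^{-k})\ll N^{1-49/(80\tau^2)+\epsilon}.
\end{equation}
Robert and Sargos \cite[Thm.~2]{RS} proved that, for fixed real $b\neq0,1$ and all $\omega>0$,
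\begin{equation}\label{eqSpacing}
\#\bigl\{n_1,\ldots,n_4\sim N:\abs{n_1^b+n_2^b-n_3^b-n_4^b}\leq\omega N^b\bigr\}\ll N^{4+\epsilon}(N^{-2}+\omega).
\end{equation}
Their bound for triple sums with monomials \cite[Thm.~1]{RS} implies that
\begin{equation}\label{eqRS}
\SII\ll D^{1+\epsilon}\Bigl(\frac T{DM}+\frac1N+\frac1{M^2}+\frac1T\Bigr)^{1/4}.
\end{equation}
Finally, the double large sieve of Bombieri and Iwaniec (see \cite[Lem.~7.5]{GK}) states that, for $Y\gg1$ and finite families of real numbers $y_i,z_j=O(1)$,
\begin{equation}\label{eqDLS}
\biggl|\sum_{i,j}e(Yy_iz_j)\biggr|^2\ll Y\,\#\bigl\{(i,i'):\abs{y_i-y_{i'}}\leq Y^{-1}\bigr\}\,\#\bigl\{(j,j'):\abs{z_j-z_{j'}}\leq Y^{-1}\bigr\}.
\end{equation}

\begin{lem}\label{lemCauchy}
Let $\Delta$ be one of
\[
\Delta_1=X^{2/7}N^{-5/7},\qquad\Delta_2=X^{1/14}N^{-2/7},\qquad\Delta_3=N^{-49/(80\tau^2)},
\]
where in the last case $\tau\geq2$ and $X\ll N^\tau$.
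Then
\[
\SI\ll D^{1+\epsilon}\bigl(\Delta+T^{-1}\bigr),\qquad
\SII\ll D^{1+\epsilon}\bigl(\Delta+M^{-1}+T^{-1}\bigr)^{1/2}.
\]
\end{lem}

\begin{proof}
Whenever $F\ll X$, the sum in \eqref{eqPair} is $O(N^{1+\epsilon}\Delta+N/F)$.
For $\Delta_1$ and $\Delta_2$ this is \eqref{eqPair} itself.
For $\Delta_3$, use \eqref{eqHB} if $F\geq N^2$, and the pair $(\frac16,\frac23)$ otherwise, noting that $\frac16>\frac{49}{320}$.
The bound for $\SI$ follows, since there $F\asymp X\gg T$.

For $\SII$, fix $h$ and apply Cauchy's inequality in $n$.
The square of the sum over $m$ and $n$ is
\[
\ll N\sum_{m,m'\sim M}\biggl|\sum_{n\sim N}e\bigl(hx(m^{-k}-m'^{-k})n^{-k}\bigr)\biggr|.
\]
The terms $m=m'$ contribute $O(D^2/M)$.
The others have $F\asymp X\abs{m-m'}/M$, and contribute $O(D^{2+\epsilon}(\Delta+1/X))$.
\end{proof}

The next lemma uses the method of Fouvry and Iwaniec \cite{FI}.

\begin{lem}\label{lemSieve}
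We have
\begin{equation}\label{eqEighth}
\SII\ll D^{1+\epsilon}\Bigl(\frac X{D^2}+\frac1{M^2}+\frac1{N^2}+\frac1T\Bigr)^{1/8}.
\end{equation}
If $T\geq N$, then for every integer $L$ with $1\leq L\leq N/2$,
\begin{equation}\label{eqSixteenth}
\SI\ll\frac D{L^{1/2}}+D^{1+\epsilon}\Bigl(\frac{XL^3}{ND^2}+\frac1{M^2}+\frac{L^2}{N^2}+\frac NT\Bigr)^{1/16}.
\end{equation}
\end{lem}

\begin{proof}
Let $Y\gg1$, $\xi_m=(m/M)^{-k}$ and $\nu_n=(n/N)^b+O(\omega)$, where $b\in\{-k,-k-1\}$ and $0\leq\omega\leq1$.
Put $S=\sum_{m\sim M}\sum_{n\sim N}a_mb_ne(Y\xi_m\nu_n)$.
Two applications of Cauchy's inequality give
\[
\abs{S}^4\ll D^2\sum_{m,m'\sim M}\sum_{n,n'\sim N}e\bigl(Y(\xi_m-\xi_{m'})(\nu_n-\nu_{n'})\bigr).
\]
Applying \eqref{eqDLS} to the two families of differences, and then \eqref{eqSpacing}, we obtain
\begin{equation}\label{eqS}
\abs{S}^8\ll D^{8+\epsilon}\,Y\Bigl(\frac1{M^2}+\frac1Y\Bigr)\Bigl(\frac1{N^2}+\omega+\frac1Y\Bigr).
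\end{equation}
For each $h$, take $Y=hx(MN)^{-k}\asymp X$, $b=-k$ and $\omega=0$.
This gives \eqref{eqEighth}.

For \eqref{eqSixteenth}, fix $h$ again.
Cauchy's inequality in $m$ and the Weyl--van der Corput inequality with the shifts $2r$ give
\[
\biggl(\sum_{m\sim M}\biggl|\sum_{n\in\mathcal I}e\Bigl(\frac{hx}{(mn)^k}\Bigr)\biggr|\biggr)^2
\ll\frac{D^2}L+\frac DL\sum_{1\leq r<L}\abs{S_r},
\]
where
\[
S_r=\sum_{m\sim M}\ \sum_{n:\,n\pm r\in\mathcal I}e\Bigl(hxm^{-k}\bigl((n-r)^{-k}-(n+r)^{-k}\bigr)\Bigr).
\]
By Taylor's theorem,
\[
(n-r)^{-k}-(n+r)^{-k}=2krN^{-k-1}\bigl((n/N)^{-k-1}+O(L^2/N^2)\bigr).
\]
So $S_r$ is a sum $S$ with $b=-k-1$, $\omega=L^2/N^2$ and $Y\asymp Xr/N$.
Since $T/N\ll Y\ll XL/N$, the bound \eqref{eqSixteenth} follows from \eqref{eqS}.
\end{proof}

Let $\eta$ be the piecewise linear function on $[3/4,5/2]$ whose graph has the vertices
\begin{equation}\label{eqVertices}
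\Bigl(\frac34,\frac18\Bigr),\qquad\Bigl(1,\frac1{12}\Bigr),\qquad\Bigl(\frac{17}{10},\frac1{30}\Bigr),\qquad\Bigl(\frac52,0\Bigr).
\end{equation}

\begin{prop}\label{propBilinear}
Let $T=D^c$, $\delta>0$ and $H\leq D^\delta$.
Suppose either that $3/4\leq c\leq5/2$ and $\delta\leq\eta(c)$, or that $c\geq2$ and $\delta\leq1/(16c^2)$.
Then
\[
W\ll D^{1-\delta+\epsilon}.
\]
The same bound holds for $\SI$ when $N\asymp D$.
\end{prop}

\begin{proof}
We may assume that $D$ is large.
Put $Z=(2D)^{1/3}$, and let $\mu_Z$ be the restriction of $\mu$ to $[1,Z]$.
On the integers up to $2D$ we have Heath-Brown's identity \cite{HB82}
\[
\mu=3\mu_Z-3\mu_Z*\mu_Z*1+\mu_Z*\mu_Z*\mu_Z*1*1,
\]
which follows by expanding $\zeta(s)^{-1}\bigl(1-\zeta(s)\sum_n\mu_Z(n)n^{-s}\bigr)^3$.
Insert it into $W$ and split the variables dyadically.
We obtain $O(\log^5D)$ sums in at most five variables $n_i\sim N_i$, with $\prod N_i\asymp D$.
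A variable with $N_i>Z$ has coefficient $1$, and there are at most two of these.

Separate the variables in $w(d/D)$ by writing $w(y)=\frac1{2\pi}\int\widetilde w(it)y^{-it}\,dt$.
Partial summation removes $n_i^{-it}$ from a variable with coefficient $1$, at the harmless cost of a factor $1+\abs{t}$.
We now collect the variables into two groups.
By the divisor bound, each of our sums is at most $D^\epsilon$ times a sum $\SI$ or $\SII$, with $M\asymp D^u$, $N\asymp D^v$ and $u+v=1$.
The grouping can be done in either of two ways.

\begin{enumerate}
\item[(A)] \textit{We may arrange to get either $\SI$ with $v\geq1-2\delta$, or $\SII$ with $2\delta\leq u\leq1/2$.}
Note that $\delta\leq1/8$.
If some $N_i\geq D^{1-2\delta}$, then $N_i>Z$ and the first case holds.
Otherwise some subproduct lies in $[D^{2\delta},D^{1-2\delta}]$: either a single $N_i$ does, or we multiply factors smaller than $D^{2\delta}$ until the product first reaches $D^{2\delta}$.
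We take for $M$ the smaller of this subproduct and its complement.

\item[(B)] \textit{If $\delta\leq1/12$, we may arrange to get either $\SI$ with $v\geq1/2-\delta$, or $\SII$ with $2\delta\leq u\leq1/3$.}
Suppose that no subproduct lies in $[D^{2\delta},Z]$.
As $D^{4\delta}\leq Z$, the factors $N_i\leq Z$ then have product less than $D^{2\delta}$.
There are at most two other factors, so one of them is $\gg D^{1/2-\delta}$.
\end{enumerate}

It remains to show that these sums are $O(D^{1-\delta+\epsilon})$, which also proves the last assertion of the proposition.
We always have $X\leq D^{c+\delta}$ and $c\geq4\delta$.
In the first two cases below, each linear inequality in $c$ and $\delta$ is verified at the relevant vertices \eqref{eqVertices}.

\smallskip
\textit{Case 1: $3/4\leq c\leq17/10$ and $\delta\leq\eta(c)$.}
We use (A), and $\Delta_1\ll D^{(2c+2\delta-5v)/7}$.
Since $2c+19\delta\leq5$, we have $\Delta_1\ll D^{-\delta}$ for $v\geq1-2\delta$, so Lemma~\ref{lemCauchy} handles $\SI$.
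It also handles $\SII$ when $5v\geq2c+16\delta$, for then $\Delta_1\ll D^{-2\delta}$.
We are left with $\SII$ in the range
\[
5u>5-2c-16\delta,\qquad2\delta\leq u\leq1/2.
\]
If $c\leq1$, then $7c+36\delta\leq10$, and hence $u\geq c+4\delta-1$.
Also $v\geq1/2\geq4\delta$, so every term in the parentheses of \eqref{eqRS} is $O(D^{-4\delta})$.
If $c\geq1$, then $2c+36\delta\leq5$, and hence $v\geq u\geq4\delta$.
Also $c+9\delta\leq2$ and $c\geq8\delta$, so every term in the parentheses of \eqref{eqEighth} is $O(D^{-8\delta})$.

\smallskip
\textit{Case 2: $17/10\leq c\leq5/2$ and $\delta\leq\eta(c)$.}
Here
\[
\delta\leq\tfrac1{30},\qquad c+29\delta\leq\tfrac83,\qquad c+24\delta\leq\tfrac52,
\]
and we use (B).
If $v\geq2/3$, then $\Delta_2\ll D^{(c+\delta-8/3)/14}\leq D^{-2\delta}$, and Lemma~\ref{lemCauchy} handles both kinds of sum.
We are left with $\SI$ for $1/2-\delta\leq v\leq2/3$.
Apply \eqref{eqSixteenth} with $L=\lceil D^{2\delta}\rceil$.
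Up to constants, the four terms in parentheses are powers of $D$ with exponents at most
\[
c+8\delta-\tfrac52,\qquad-\tfrac23,\qquad6\delta-1,\qquad\tfrac23-c.
\]
Each of these is at most $-16\delta$.

\smallskip
\textit{Case 3: $c\geq2$ and $\delta\leq1/(16c^2)$.}
Here $\delta\leq1/64$ and $c+\delta\leq129c/128$.
We use (B), and Lemma~\ref{lemCauchy} with $\tau=(c+\delta)/v\geq2$.
This gives
\[
\Delta_3\ll D^{-49v^3/(80(c+\delta)^2)}\leq D^{-3v^3/(5c^2)}.
\]
For $\SI$ we have $v\geq31/64$, so $3v^3/5>1/16$ and $\Delta_3\ll D^{-\delta}$.
For $\SII$ we have $v\geq2/3$, so $3v^3/5>1/8$ and $\Delta_3\ll D^{-2\delta}$.
\end{proof}

\section{Upper bounds on the error term}\label{secUpper}

Let $\psi(y)=y-\lfloor y\rfloor-\frac12$.
By Vaaler's theorem (see \cite[Thm.~A.6]{GK}), for every integer $J\geq1$ there are coefficients $\abs{f_h}\leq1/\abs{h}$ and $\abs{g_h}\leq1/J$ such that, for all real $y$,
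\begin{equation}\label{eqVaaler}
\biggl|\psi(y)-\sum_{1\leq\abs{h}\leq J}f_he(hy)\biggr|\leq\sum_{\abs{h}\leq J}g_he(hy).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmTheta}]
Write $\vartheta=\vartheta_k$ and $\delta(c)=1-\vartheta(k+c)$.
We begin by checking two facts.
\begin{enumerate}
\item[(i)] We have $\delta(3/4)\leq1/8$, or equivalently $\vartheta\geq7/(8k+6)$.
\item[(ii)] If $c\geq3/4$ and $\delta(c)>0$, then $c$ and $\delta(c)$ satisfy the hypothesis of Proposition~\ref{propBilinear}.
\end{enumerate}
For $k\leq37$, the number $\vartheta$ is the largest of
\[
\frac7{8k+6},\qquad\frac{11}{12k+12},\qquad\frac{29}{30k+51},\qquad\frac2{2k+5}.
\]
These are the values of $(1-\eta(c))/(k+c)$ at the vertices \eqref{eqVertices}.
Hence $\delta(c)\leq\eta(c)$ on $[3/4,5/2]$, and $\delta(c)\leq0$ for $c\geq5/2$.
For $k\geq38$, put $\kappa=\frac34k^{1/3}$.
Then, for $c>0$,
\[
c^2\delta(c)=\frac{c^2(\kappa-c)}{k+\kappa}\leq\frac{4\kappa^3}{27k}=\frac1{16}.
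\]
The convex function $1/(16c^2)$ is at most $\eta(c)$ at $c=\frac34$, $1$, $\frac{17}{10}$ and $2$, and hence on all of $[3/4,2]$.
This proves (i) and (ii) for every $k$.

Put $y=x^{1/k}$.
Since $\lfloor x/d^k\rfloor=0$ for $d>y$, we have
\[
Q_k(x)=\sum_d\mu(d)\Bigl\lfloor\frac x{d^k}\Bigr\rfloor
=\sum_d\mu(d)V\Bigl(\frac dy\Bigr)\Bigl(\frac x{d^k}-\frac12-\psi\Bigl(\frac x{d^k}\Bigr)\Bigr).
\]
The classical bound $\sum_{d\leq z}\mu(d)\ll z^{\Theta+\epsilon}$ and partial summation show that
\[
x\sum_d\frac{\mu(d)}{d^k}\Bigl(1-V\Bigl(\frac dy\Bigr)\Bigr)\ll y^{\Theta+\epsilon},
\qquad
\sum_d\mu(d)V\Bigl(\frac dy\Bigr)\ll y^{\Theta+\epsilon}.
\]
Also $V(d/y)=\sum_Dw(d/D)$, where $D$ runs over $y,y/2,y/4,\ldots$.
Therefore
\begin{equation}\label{eqSplit}
R_k(x)=-\sum_DP(D)+O\bigl(x^{\Theta/k+\epsilon}\bigr),\qquad
P(D)=\sum_d\mu(d)w\Bigl(\frac dD\Bigr)\psi\Bigl(\frac x{d^k}\Bigr).
\end{equation}
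Trivially $P(D)\ll D$, so the terms with $D\leq x^\vartheta$ contribute $O(x^\vartheta)$.

Now let $x^\vartheta<D\leq y$, and write $T=x/D^k=D^c$ and $\delta=\delta(c)$.
Then $x=D^{k+c}$, so $D^{1-\delta}=x^\vartheta$ and $\delta>0$.
Apply \eqref{eqVaaler} with $J=\lfloor D^\delta\rfloor$, treating negative $h$ by conjugation.
This gives
\begin{equation}\label{eqP}
P(D)\ll x^\vartheta+(\log x)\sup\abs{W}+G,\qquad
G=\frac1J\sum_{1\leq h\leq J}\biggl|\sum_{D/2<d\leq2D}e\Bigl(\frac{hx}{d^k}\Bigr)\biggr|,
\end{equation}
where the supremum is over the sums \eqref{eqW} with $H\leq D^\delta$.

If $c\geq3/4$, then (ii) and Proposition~\ref{propBilinear} give $W\ll x^{\vartheta+\epsilon}$.
The same bound holds for $G$, which is at most a sum of $O(\log x)$ expressions $\SI$ with $M=1/2$ and $N\asymp D$.

If $c\leq3/4$, then (i) and \eqref{eqSmallT} give $W\ll x^{\Theta/k+\epsilon}+x^{\vartheta+\epsilon}$.
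By \eqref{eqPair} with the pair $(\frac12,\frac12)$,
\[
G\ll\frac1J\sum_{1\leq h\leq J}\Bigl((hT)^{1/2}+\frac D{hT}\Bigr)\ll D^{(c+\delta)/2}+x^\vartheta\log x.
\]
By (i) we have $\delta\leq1-k\vartheta\leq4/11$, so $c+3\delta\leq2$ and $D^{(c+\delta)/2}\leq D^{1-\delta}=x^\vartheta$.

In both cases \eqref{eqP} gives $P(D)\ll x^{2\epsilon}(x^{\Theta/k}+x^\vartheta)$.
There are $O(\log x)$ such values of $D$, and the theorem follows from \eqref{eqSplit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
By Theorem~\ref{thmTheta} and \eqref{eqQRH}, we have $R_k(x)\ll x^{7/(8k)+\epsilon}+x^{\vartheta_k+\epsilon}$.
From the definition, $\vartheta_k<7/(8k)$ for $k\leq11$, and $\vartheta_k>7/(8k)$ for $k\geq22$.
For $12\leq k\leq21$, the inequality $29/(30k+51)\leq7/(8k)$ is equivalent to $22k\leq357$, that is, to $k\leq16$.
\end{proof}

\section{Lower bounds on the error term}\label{secLower}

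For $\Re s>1$, partial summation gives
\begin{equation}\label{eqMellin}
\int_1^\infty\frac{R_k(x)}{x^{s+1}}\,dx=\frac{\zeta(s)}{s\zeta(ks)}-\frac1{\zeta(k)(s-1)}.
\end{equation}
A nontrivial zero $\rho$ produces a pole of the right side at $\rho/k$, unless $\zeta(\rho/k)=0$.
This possible cancellation is discussed in \cite[\S2]{MOT}.
The hypothesis of Theorem~\ref{thmLower} excludes it.

\begin{proof}[Proof of Theorem~\ref{thmLower}]
By the functional equation, every nontrivial zero has real part at least $1-\Theta$.
If $\rho$ is such a zero, then $0<\Re(\rho/k)\leq\Theta/k<1-\Theta$, so $\zeta(\rho/k)\neq0$.
Thus the right side of \eqref{eqMellin} has a pole at $\rho/k$.
It has no singularity on the positive real axis.

Let $0<\alpha<\Theta/k$, and suppose that, for some $C$ and one choice of sign, $Cx^\alpha\pm R_k(x)\geq0$ for all $x\geq1$.
By Landau's theorem, the Mellin transform of a nonnegative function is singular at its abscissa of convergence.
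That abscissa is therefore at most $\alpha$, and the right side of \eqref{eqMellin} is holomorphic for $\Re s>\alpha$.
But some zero has $\Re\rho>k\alpha$, which is a contradiction.
Hence $R_k(x)/x^\alpha$ is unbounded above and below.

In particular, if $R_k(x)=O(x^{\sigma/k+\epsilon})$ for every $\epsilon>0$, then $\Theta\leq\sigma$.
For $\sigma\geq k\vartheta_k$ the converse follows from Theorem~\ref{thmTheta}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP}
R.~C. Baker and K. Powell.
\newblock The distribution of $k$-free numbers.
\newblock {\em Acta Math. Hungar.}, 126:181--197, 2010.

\bibitem{EL}
C.~J.~A. Evelyn and E.~H. Linfoot.
\newblock On a problem in the additive theory of numbers IV.
\newblock {\em Ann. of Math. (2)}, 32:261--270, 1931.

\bibitem{FI}
\'E. Fouvry and H. Iwaniec.
\newblock Exponential sums with monomials.
\newblock {\em J. Number Theory}, 33:311--333, 1989.

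\bibitem{GK}
S.~W. Graham and G. Kolesnik.
\newblock {\em Van der Corput's Method of Exponential Sums}.
\newblock London Math. Soc. Lecture Note Ser., vol. 126, Cambridge Univ. Press, Cambridge, 1991.

\bibitem{GP}
S.~W. Graham and J. Pintz.
\newblock The distribution of $r$-free numbers.
\newblock {\em Acta Math. Hungar.}, 53:213--236, 1989.

\bibitem{HB82}
D.~R. Heath-Brown.
\newblock Prime numbers in short intervals and a generalized Vaughan identity.
\newblock {\em Canad. J. Math.}, 34:1365--1377, 1982.

\bibitem{HB17}
D.~R. Heath-Brown.
\newblock A new $k$th derivative estimate for exponential sums via Vinogradov's mean value.
\newblock {\em Proc. Steklov Inst. Math.}, 296:88--103, 2017. arXiv:1601.04493.

\bibitem{BLiu}
B. Liu.
\newblock Improved zero-free half-planes for the quasi-Riemann hypothesis.
\newblock arXiv:2610.12234, 2026.

\bibitem{Liu14}
H.-Q. Liu.
\newblock On the distribution of $k$-free integers.
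\newblock {\em Acta Math. Hungar.}, 144(2):269--284, 2014.

\bibitem{Liu16}
H.-Q. Liu.
\newblock On the distribution of squarefree numbers.
\newblock {\em J. Number Theory}, 159:202--222, 2016.

\bibitem{MV}
H.~L. Montgomery and R.~C. Vaughan.
\newblock The distribution of squarefree numbers.
\newblock {\em Recent Progress in Analytic Number Theory}, vol. 1, Academic Press, London, 1981, 247--256.

\bibitem{MOT}
M.~J. Mossinghoff, T. Oliveira e Silva, and T.~S. Trudgian.
\newblock The distribution of $k$-free numbers.
\newblock {\em Math. Comp.}, 90:907--929, 2021.

\bibitem{Motohashi}
Y. Motohashi.
\newblock On the sum of the M\"obius function in a short segment.
\newblock {\em Proc. Japan Acad.}, 52:477--479, 1976.

\bibitem{OAI}
OpenAI.
\newblock The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$.
\newblock Preprint, September 30, 2026, \texttt{https://github.com/openai/math}.

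\bibitem{Ramachandra}
K. Ramachandra.
\newblock Some problems of analytic number theory.
\newblock {\em Acta Arith.}, 31:313--324, 1976.

\bibitem{RS}
O. Robert and P. Sargos.
\newblock Three-dimensional exponential sums with monomials.
\newblock {\em J. Reine Angew. Math.}, 591:1--20, 2006.

\bibitem{Stark}
H.~M. Stark.
\newblock On the asymptotic density of the $k$-free integers.
\newblock {\em Proc. Amer. Math. Soc.}, 17(5):1211--1214, 1966.

\bibitem{Titchmarsh}
E.~C. Titchmarsh.
\newblock {\em The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford Univ. Press, New York, 1986.

\bibitem{Walfisz}
A. Walfisz.
\newblock {\em Weylsche Exponentialsummen in der neueren Zahlentheorie}.
\newblock Deutscher Verlag der Wissenschaften, Berlin, 1963.

\bibitem{XuSang}
Y. Xu and H. Sang.
\newblock Amplified moments and a refinement of the quasi-Riemann hypothesis.
\newblock arXiv:2610.15291, 2026.

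\end{thebibliography}
\end{document}
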